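\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\HLS{\mathsf{HLS}}
\def\hgt{\mathrm{ht}}
\def\C{\mathbf{C}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\qed{\hfill$\square$}

\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On the Hall--Littlewood--Schubert series at $Y=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{0.1 Introduction.} Let $P_\lambda(x_1,\ldots,x_n;Y)$ be the
Hall--Littlewood polynomials. Under the Satake isomorphism, the Hecke series
of the $p$-adic group $GSp(2n)$ is governed by the sums of the $P_\lambda$
over all partitions contained in a rectangle (see \cite{Mac}, V.5). Maglione
and Voll \cite{MV} showed that this series, along with several zeta functions
counting lattices, is a specialization of a single rational function in $2^n$
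variables, the \textit{Hall--Littlewood--Schubert series}. Its coarse form is
$$\HLS_n(Y,X)=\sum_\lambda P_\lambda(1,\ldots,1;Y)\,X^{\lambda_1}.$$
For $Y=0$ this is the Hilbert series of a Cohen--Macaulay ring of dimension
$r=\binom{n+1}{2}$, so its numerator over $(1-X)^r$ has nonnegative
coefficients. On the basis of computations for small $n$, Maglione and Voll
conjectured that the numerator also has nonnegative coefficients for $Y=-1$,
and predicted their sum (\cite{MV}, Conjecture 8.7).

\paragraph{}In this paper we prove the positivity conjecture for all
sufficiently large $n$ (Theorem 2.1). For every $n$ we give an explicit formula
for the numerator and show that its coefficients add up to the number of
standard tableaux of staircase shape. We also prove a local limit theorem for
the coefficients. \textit{Finitely many cases of the positivity conjecture
remain open}: the threshold in our proof is effective, but we have neither
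computed it nor checked all the values of $n$ below it.

\paragraph{}We use two descriptions of the series. The first, derived from a
summation formula of Macdonald, expresses its Hilbert polynomial as a positive
combination of Weyl dimension polynomials of type $B_n$. These have degree $r$
and real roots of size $O(\sqrt r)$, which is enough to control all the
coefficients except those near the two ends. The second is a sum over chains
of subsets of $\{1,\ldots,n\}$. A parity argument special to $Y=-1$ shows that
this sum grows fast enough to deal with the ends.

\paragraph{}The symmetry of the numerator is already contained in the
reciprocity theorem of \cite{MV}, which was extended to skew shapes by Adin and
Bauer \cite{AB}. We know of no earlier proof of positivity for infinitely many
$n$. The closest general criterion is due to Brenti \cite{Br}. It concerns
real-rooted polynomials that vanish at all the integers between their extreme
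roots. Our polynomials have gaps in their sets of roots, and their individual
numerators do have negative coefficients (Example 3.2). The analytic tools of
Section 5 are classical: the Laplace transform of a spline \cite{Sch} and
exponential tilting \cite{Da}.

\paragraph{0.2 Notations.} We set $[x]=\{1,\ldots,x\}$ and $r=\binom{n+1}{2}$.
All partitions have at most $n$ parts. For $\ell\in\R^n$ put
$$\Delta(\ell)=\prod_{i<j}(\ell_i-\ell_j),\qquad
\Pi(\ell)=\Delta(\ell)\prod_{i\leq j}(\ell_i+\ell_j).$$
Let $\delta=(n-1,\ldots,1,0)$ and $\rho=\delta+(\frac12,\ldots,\frac12)$.
The letter $c$ stands for a positive absolute constant, which may change from
one occurrence to the next.

\section{Hall--Littlewood--Schubert series}

\paragraph{1.1} For $A,B\subseteq[n]$ and $0\leq x\leq n$ set
$$\hgt_{A,B}(x)=|A\cap[x]|-|B\cap[x]|,\qquad
\phi_Y(A,B)=\prod_{b\in B\setminus A}\big(1-Y^{\hgt_{A,B}(b-1)}\big).$$
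Two nonempty sets $A,B$ are consecutive columns of a semistandard tableau if
and only if $\hgt_{A,B}\geq0$. If $\hgt_{A,B}$ takes a negative value then
$\phi_Y(A,B)=0$, because the product contains the factor $1-Y^0$.

Let $T$ be a semistandard tableau with entries in $[n]$ and columns
$C_1,\ldots,C_l$. Its \textit{leg polynomial} (\cite{MV}, Section 1.1) is
$$\Phi_T(Y)=\prod_{j=1}^{l-1}\phi_Y(C_j,C_{j+1}).$$
Indeed, if $a\in A$ and $b\in B\setminus A$ lie in the same row of two
consecutive columns, then the leg set $A\cap[a,b]$ of \cite{MV} has
$\hgt_{A,B}(b-1)$ elements. Repeating a column does not change $\Phi_T$. Hence,
when all the column variables of \cite{MV} are set equal to $X$, the
Hall--Littlewood--Schubert series becomes $\sum_T\Phi_T(Y)X^{l}$. The sum of
$\Phi_T(Y)x^T$ over the tableaux of shape $\lambda$ is $P_\lambda(x;Y)$ (see
\cite{Mac}, III.5 and \cite{MV}). This gives the expression for $\HLS_n(Y,X)$
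in 0.1.

\paragraph{1.2} For $k\geq1$ put
$$a_Y(k)=\sum_{\lambda_1<k}P_\lambda(1,\ldots,1;Y),$$
so that
\begin{equation}\label{E:gen}
\HLS_n(Y,X)=(1-X)\sum_{k\geq1}a_Y(k)X^{k-1}.
\end{equation}
By a \textit{$k$-chain} we mean an arbitrary sequence $\C=(C_0,\ldots,C_k)$ of
subsets of $[n]$ with $C_0=[n]$ and $C_k=\emptyset$. Its \textit{weight} is
$\phi_Y(\C)=\prod_{t=1}^k\phi_Y(C_{t-1},C_t)$. The weight vanishes unless
$C_1,\ldots,C_{k-1}$ are the columns of a tableau $T$, possibly followed by
empty sets. In that case it equals $\Phi_T(Y)$, since
$\phi_Y([n],C)=\phi_Y(C,\emptyset)=1$. Therefore
\begin{equation}\label{E:chain}
a_Y(k)=\sum_{k\text{-chains }\C}\phi_Y(\C).
\end{equation}
In particular $a_Y(1)=1$ and $a_Y(2)=2^n$.

\paragraph{1.3} For $m\geq0$ set
$$\Psi_m(x)=(x_1\cdots x_n)^{m/2}\prod_i\frac1{1-x_i^{-1}}
\prod_{i<j}\frac{1-Yx_i^{-1}x_j^{-1}}{1-x_i^{-1}x_j^{-1}}.$$
\begin{theo}[\cite{Mac}, III.5, Example 5] We have
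$$\sum_{\lambda_1\leq m}P_\lambda(x_1,\ldots,x_n;Y)=(x_1\cdots x_n)^{m/2}
\sum_{\epsilon\in\{\pm1\}^n}\Psi_m(x_1^{\epsilon_1},\ldots,x_n^{\epsilon_n}).$$
\end{theo}

\section{The main result}

\paragraph{2.1} Define integers $h_{n,i}$ by
$$h_n(X)=\sum_{i\geq0}h_{n,i}X^i=(1-X)^r\,\HLS_n(-1,X).$$
We write $a$ and $\phi$ for $a_{-1}$ and $\phi_{-1}$. For a function $f$ and an
integer $K\geq1$ put
$$D_K(f)=\sum_{j=0}^{K-1}(-1)^j\binom{r+1}{j}f(K-j).$$
By (\ref{E:gen}) we have $h_{n,K-1}=D_K(a)$.

\begin{theo}\hfill
\begin{enumerate}
\item[i)] For every $n\geq1$, $h_n$ is a polynomial of degree $r-1$ with
$h_{n,i}=h_{n,r-1-i}$. We have $h_{n,0}=1$, $h_{n,1}=2^n-r-1$ and
$$h_n(1)=\frac{r!}{\prod_{i=1}^n(2i-1)^{n-i+1}},$$
which is the number of standard tableaux of shape $(n,n-1,\ldots,1)$.
\item[ii)] There exists $n_0$ such that $h_{n,i}>0$ for all $n\geq n_0$ and all
$0\leq i\leq r-1$.
\item[iii)] Fix $M>0$. As $n\to\infty$ we have, uniformly for
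$|i-\frac{r-1}2|\leq M\sqrt r$,
$$h_{n,i}=(1+o(1))\,h_n(1)\,\sqrt{\frac6{\pi r}}\;
\exp\Big(-\frac6r\Big(i-\frac{r-1}2\Big)^2\Big).$$
\end{enumerate}
\end{theo}
Part i) is proved in 3.3, and parts ii) and iii) in 5.4.

\paragraph{}\textit{Examples.} We have $h_1=1$, $h_2=1+X^2$, and
\begin{align*}
h_3&=1+X+6X^2+6X^3+X^4+X^5,\\
h_4&=1+5X+32X^2+120X^3+226X^4+226X^5+120X^6+32X^7+5X^8+X^9.
\end{align*}

\section{Weyl polynomials of type $B$}

\paragraph{3.1} Let $\mathcal A$ be the set of strictly decreasing sequences of
integers $\alpha=(\alpha_1,\ldots,\alpha_n)$ whose absolute values are
$0,1,\ldots,n-1$ in some order. Put $d(\alpha)=\sum_{\alpha_i<0}|\alpha_i|$.
\begin{lem} We have
$$\Delta(x)\prod_{i<j}(1-Yx_i^{-1}x_j^{-1})
=\sum_{\alpha\in\mathcal A}(-Y)^{d(\alpha)}\det\big(x_i^{\alpha_j}\big).$$
\end{lem}
\noindent
\textit{Proof.} This is a form of a classical identity of Littlewood. For $Y=1$
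the left-hand side is $\frac12\det(x_i^{n-j}+x_i^{j-n})$, by Weyl's denominator
formula of type $D_n$. Expand this determinant by linearity in the columns, and
sort the exponents in each term. An exponent $-b$ must move past the $b$
exponents of smaller absolute value, so the resulting sign is
$(-1)^{d(\alpha)}$. This proves the case $Y=1$. The general case follows by
comparing homogeneous components, as $\det(x_i^{\alpha_j})$ has degree
$\binom n2-2d(\alpha)$.\qed

\paragraph{}Dividing by $\Delta(x)$ and letting all $x_i$ tend to $1$, we get
\begin{equation}\label{E:binom}
\sum_{\alpha\in\mathcal A}(-Y)^{d(\alpha)}\Delta(\alpha)
=(1-Y)^{\binom n2}\Delta(\delta).
\end{equation}

\paragraph{3.2} For $\alpha\in\mathcal A$ set
$$f_\alpha(k)=\prod_{i\leq j}(k+\alpha_i+\alpha_j).$$
This is a monic polynomial of degree $r$. Its roots are integers of absolute
value at most $2n-2$, and $f_\alpha(0)=0$ since one of the $\alpha_i$ is zero.
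\begin{prop} For all $k\geq1$,
$$a_Y(k)=\frac1{\Pi(\rho)}\sum_{\alpha\in\mathcal A}
(-Y)^{d(\alpha)}\Delta(\alpha)f_\alpha(k).$$
In particular, $a$ is a linear combination of the $f_\alpha$ with positive
coefficients.
\end{prop}
\noindent
\textit{Proof.} For $\ell\in\R^n$ let
$J_\ell=\det(x_i^{\ell_j}-x_i^{-\ell_j})$. Weyl's denominator formula of type
$B_n$ reads
$$J_\rho=(x_1\cdots x_n)^{1/2}\Delta(x)\prod_i(1-x_i^{-1})
\prod_{i<j}(1-x_i^{-1}x_j^{-1}).$$
Together with Lemma 3.1, it gives
$$\Psi_{k-1}(x)=J_\rho^{-1}\sum_{\alpha\in\mathcal A}(-Y)^{d(\alpha)}
\det\big(x_i^{\alpha_j+k/2}\big).$$
Inverting one variable changes the sign of $J_\rho$. Thus Theorem 1.3 becomes
$$\sum_{\lambda_1<k}P_\lambda(x;Y)=(x_1\cdots x_n)^{(k-1)/2}
\sum_{\alpha\in\mathcal A}(-Y)^{d(\alpha)}
\frac{J_{\alpha+(k/2,\ldots,k/2)}}{J_\rho}.$$
Put $x_i=e^{t\rho_i}$ and let $t\to0$. As in the proof of Weyl's dimension
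formula, $J_\ell/J_\rho$ tends to $\Pi(\ell)/\Pi(\rho)$ for every
$\ell\in\R^n$. Finally
$\Pi(\alpha+(k/2,\ldots,k/2))=\Delta(\alpha)f_\alpha(k)$.\qed

\paragraph{}\textit{Example.} For $n=3$ the sequences $(2,1,0)$, $(2,0,-1)$,
$(1,0,-2)$ and $(0,-1,-2)$ contribute respectively
$$1+X,\qquad 7X^2-X^3,\qquad -X^2+7X^3,\qquad X^4+X^5$$
to $h_3$. So positivity cannot be proved one term at a time for all the
coefficients.

\paragraph{3.3}\textit{Proof of Theorem 2.1 i).} By Proposition 3.2, $a$ is a
polynomial of degree $r$ with $a(0)=0$. By (\ref{E:binom}), its leading
coefficient is
$$\frac{2^{\binom n2}\Delta(\delta)}{\Pi(\rho)}
=\prod_{j=0}^{n-1}\frac{2^j}{(j+1)(j+2)\cdots(2j+1)}
=\prod_{j=0}^{n-1}\frac1{1\cdot3\cdots(2j+1)}.$$
Consider
$$F(X)=\sum_{k\geq0}a(k)X^k=\frac{Xh_n(X)}{(1-X)^{r+1}}.$$
We use three standard facts about the generating function of a polynomial of
degree $r$ (\cite{St}, Sections 4.2 and 4.3). Its numerator over $(1-X)^{r+1}$
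is a polynomial of degree at most $r$. The value of this numerator at $1$ is
$r!$ times the leading coefficient. Lastly,
$F(1/X)=-\sum_{k\geq1}a(-k)X^k$ as rational functions.

The first two facts show that $h_n$ is a polynomial and give the stated value
of $h_n(1)$. This value counts staircase tableaux by the hook length formula.
The involution $\alpha\mapsto(-\alpha_n,\ldots,-\alpha_1)$ of $\mathcal A$
preserves $\Delta(\alpha)$, whence $a(-k)=(-1)^ra(k)$. So
$F(1/X)=(-1)^{r+1}F(X)$, that is, $h_n(X)=X^{r-1}h_n(1/X)$. Since $a(1)=1$ and
$a(2)=2^n$, we have $h_{n,0}=1$ and $h_{n,1}=2^n-r-1$, and the degree of $h_n$
is exactly $r-1$.\qed

\section{The extreme coefficients}

\paragraph{4.1} At $Y=-1$ the weights are nonnegative. More precisely,
$\phi(A,B)=2^{|B\setminus A|}$ if $\hgt_{A,B}(b-1)$ is odd for every
$b\in B\setminus A$, and $\phi(A,B)=0$ otherwise.
\begin{lem} For all $A,B\subseteq[n]$,
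$$\sum_{C\subseteq[n]}\phi(A,C)\phi(C,B)\geq2^{|A\setminus B|}\phi(A,B).$$
\end{lem}
\noindent
\textit{Proof.} We may assume that $\phi(A,B)\neq0$. We construct sets $C$ with
$A\cap B\subseteq C\subseteq A\cup B$ by deciding, for $x=1,\ldots,n$ in turn,
whether $x\in C$. If $x\in A\setminus B$ we allow both choices. If
$x\in B\setminus A$ then
$$\hgt_{A,C}(x-1)+\hgt_{C,B}(x-1)=\hgt_{A,B}(x-1)$$
is odd. The two summands depend only on the earlier choices, and exactly one of
them is odd. We put $x$ in $C$ if and only if it is the first one.

We obtain $2^{|A\setminus B|}$ distinct sets $C$. For each of them,
$B\setminus A$ is the disjoint union of $C\setminus A$ and $B\setminus C$, and
all the parity conditions for $(A,C)$ and $(C,B)$ hold. Hence
$\phi(A,C)\phi(C,B)=2^{|B\setminus A|}=\phi(A,B)$.\qed

\paragraph{}For a $k$-chain $\C$ let
$u(\C)=\sum_{t=1}^k|C_{t-1}\setminus C_t|$. By (\ref{E:chain}) and the lemma,
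for each $t\in[k]$ we have
$a(k+1)\geq\sum_\C\phi(\C)2^{|C_{t-1}\setminus C_t|}$, where $\C$ runs over the
$k$-chains. Averaging over $t$ and using convexity, we obtain
\begin{equation}\label{E:grow}
a(k+1)\geq\sum_{k\text{-chains }\C}\phi(\C)\,2^{u(\C)/k}.
\end{equation}

\paragraph{4.2} We now show that $a$ grows quickly.
\begin{prop} If $n$ is large enough, then $a(k+1)>(r+1)a(k)$ for all integers
$k$ with $1\leq k\leq r/(2\log r)$.
\end{prop}
\noindent
\textit{Proof.} There are three ranges.

\medskip\noindent
a) \textit{$k\leq3$.} Every chain satisfies $u(\C)\geq n$. So (\ref{E:grow})
gives $a(k+1)\geq2^{n/3}a(k)$.

\medskip\noindent
b) \textit{$4\leq k\leq n^{4/3}$.} We may assume that $n\geq8$. Consider the
$k$-chain given by
$$C_t=\{t,t+2,t+4,\ldots\}\cap[n],\qquad 1\leq t\leq k-1.$$
For $2\leq t\leq k-1$ the sets $C_{t-1}$ and $C_t$ are disjoint, and
$\hgt_{C_{t-1},C_t}(b-1)=1$ for all $b\in C_t$. Thus
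$\phi(C_{t-1},C_t)=2^{|C_t|}$. Moreover $|C_t|\geq n/4$ if $t\leq n/2$. Setting
$k_0=\min(k,n/2)\geq4$, we deduce that
\begin{equation}\label{E:low}
\log_2a(k)\geq\frac{n(k_0-2)}4\geq\frac{nk_0}8\geq\frac{kn^{2/3}}{16}.
\end{equation}

On the other hand, a $k$-chain with $u(\C)=u$ satisfies
$\sum_t|C_t\setminus C_{t-1}|=u-n$, so its weight is at most $2^u$. It is
determined by the set of pairs $(t,x)\in[k]\times[n]$ such that $x$ lies in
exactly one of $C_{t-1}$ and $C_t$, and this set has $2u-n$ elements. The total
weight of these chains is therefore at most $(2n^2k^2)^u\leq n^{5u}$.

Define a real number $U$ by $n^{5U}=a(k)/4$. The chains with $u(\C)\leq U$ have
total weight at most $2n^{5U}=a(k)/2$. Hence (\ref{E:grow}) and (\ref{E:low})
give
$$\frac{a(k+1)}{a(k)}\geq2^{U/k-1},\qquad
\frac Uk=\frac{\log_2a(k)-2}{5k\log_2n}\geq\frac{n^{2/3}-8}{80\log_2n}.$$
For large $n$ the ratio exceeds $r+1$.

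\medskip\noindent
c) \textit{$n^{4/3}\leq k\leq r/(2\log r)$.} For large $n$, each linear factor
of $f_\alpha(k)$ is positive and at most $k+2n$, and
$k+2n+1\leq2r/(3\log r)$. Hence
$$\frac{f_\alpha(k+1)}{f_\alpha(k)}\geq\Big(1+\frac1{k+2n}\Big)^r
\geq\exp\Big(\frac r{k+2n+1}\Big)\geq r^{3/2}>r+1.$$
We conclude by Proposition 3.2.\qed

\begin{cor} If $n$ is large enough, then $D_K(a)>0$ for
$1\leq K\leq r/(2\log r)$.
\end{cor}
\noindent
\textit{Proof.} We have $\binom{r+1}{j+1}\leq(r+1)\binom{r+1}j$. By the
proposition, the terms of the alternating sum $D_K(a)$ strictly decrease in
absolute value. The first term is positive.\qed

\section{The central coefficients}

\paragraph{5.1} In 5.1--5.3, $r$ is a large integer, $R=3\sqrt r$, and
$$f(x)=\prod_{i=1}^r(x+\gamma_i)$$
is any polynomial with $\gamma_i\in[-R,R]$ and $f(0)=0$. All estimates are for
$r\to\infty$, and are uniform in $f$ and in the integer $K$ chosen in 5.3. Put
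$$\bar\gamma=\frac1r\sum_i\gamma_i,\qquad
v=\frac1{2r^2}\sum_i(\gamma_i-\bar\gamma)^2.$$
Then $|\bar\gamma|\leq R$ and $0\leq v\leq9/2$. Writing $e_j$ for the
elementary symmetric functions, we define
$$Q(s)=\sum_{j=0}^rq_js^j,\qquad q_j=\frac{(r-j)!}{r!}\,e_j(\gamma).$$
This is the unique polynomial of degree at most $r$ such that
$f(x)=Q(d/dx)\,x^r$. Note that
\begin{equation}\label{E:q}
|q_j|\leq R^j/j!,\qquad q_r=0.
\end{equation}
\begin{lem} Uniformly for complex $s$ with $|s|\leq5\log r$, we have
$$Q(s)=(1+o(1))\,e^{\bar\gamma s-vs^2}.$$
\end{lem}
\noindent
The proof is given in the appendix.

\paragraph{5.2} Let $f_+$ be equal to $f$ on $[0,\infty)$ and to $0$ elsewhere.
Set
$$g(x)=\sum_{j=0}^{r+1}(-1)^j\binom{r+1}jf_+(x-j).$$
The function $g$ is continuous because $f(0)=0$, and it vanishes outside
$[0,r+1]$ because $f$ has degree $r$. We have $g(K)=D_K(f)$ for integers
$K\geq1$. Let $\omega(s)=(1-e^{-s})/s$. Then
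$$\int_\R g(x)e^{-sx}\,dx=r!\,\omega(s)^{r+1}Q(s).$$
This is immediate for $\mathrm{Re}\,s>0$, and holds for all $s$ as both sides
are entire. Since $q_r=0$, the right-hand side is $O(|s|^{-2})$ on each
vertical line. By Fourier inversion, for every real $\tau$,
\begin{equation}\label{E:inv}
D_K(f)=\frac{r!}{2\pi}\int_\R e^{Ks}\omega(s)^{r+1}Q(s)\,d\theta,
\qquad s=\tau+\mathrm i\theta.
\end{equation}

\paragraph{5.3} Let $K$ be an integer such that
$$\frac r{2\log r}\leq K\leq\frac{r+1}2.$$
Let $Z_\tau$ be a random variable with density $e^{-\tau x}/\omega(\tau)$ on
$[0,1]$. Its mean $\mu(\tau)$ decreases continuously from $1$ to $0$ as $\tau$
runs over $\R$. We have $\mu(0)=\frac12$, and $\mu(\tau)<1/\tau$ for $\tau>0$.
We define $\tau$ by
$$(r+1)\mu(\tau)=K+\bar\gamma.$$
For large $r$ the right-hand side lies between $r/(3\log r)$ and
$\frac{r+1}2+R$. Hence $\tau$ exists and
$$-1\leq\tau\leq4\log r.$$

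Put $\kappa=\max(1,\tau)$, and let $\sigma^2$ be the variance of
$\kappa Z_\tau$. The density of $\kappa Z_\tau$ is at least $e^{-1}$ on $[0,1]$
and at most $e^{2-x}$ on $[0,\infty)$. So $\sigma$ lies between two positive
absolute constants, and the third moment of $\kappa Z_\tau$ is bounded.

\begin{prop} We have
$$D_K(f)=(1+o(1))\,\frac{r!\,\kappa}{\sigma\sqrt{2\pi r}}\;
e^{(K+\bar\gamma)\tau-v\tau^2}\,\omega(\tau)^{r+1}.$$
In particular $D_K(f)>0$ as soon as $r$ exceeds an absolute constant.
\end{prop}
\noindent
\textit{Proof.} For $s=\tau+\mathrm i\theta$ set
$$\chi(\theta)=\E\,e^{-\mathrm i\theta(Z_\tau-\mu(\tau))}
=e^{\mathrm i\theta\mu(\tau)}\frac{\omega(s)}{\omega(\tau)},\qquad
\eta(\theta)=Q(s)\,e^{-\bar\gamma s+v\tau^2}.$$
By the choice of $\tau$, formula (\ref{E:inv}) reads
$$D_K(f)=\frac{r!}{2\pi}\,e^{(K+\bar\gamma)\tau-v\tau^2}\omega(\tau)^{r+1}\,I,
\qquad I=\int_\R\chi(\theta)^{r+1}\eta(\theta)\,d\theta.$$
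We must show that $I=(\kappa/\sqrt r)\,(\sqrt{2\pi}/\sigma+o(1))$.

The law of $\kappa Z_\tau$ is a mixture in which the uniform law on $[0,1]$ has
weight $e^{-1}$. Therefore
\begin{equation}\label{E:chi}
|\chi(\kappa y)|\leq1-e^{-1}+e^{-1}\Big|\frac{\sin(y/2)}{y/2}\Big|
\leq e^{-c\min(1,y^2)}\qquad(y\in\R).
\end{equation}
We split the integral into three parts.

\medskip\noindent
a) \textit{$|\theta|\leq r^{-1/5}$.} Here $|s|\leq5\log r$ and
$s^2-\tau^2=o(1)$, so $\eta(\theta)=1+o(1)$ by Lemma 5.1. Put
$\theta=\kappa y/\sqrt r$. The range of $y$ is $|y|\leq r^{3/10}/\kappa$, and
this bound tends to infinity. By Taylor's formula,
$$\chi(\theta)=1-\frac{\sigma^2y^2}{2r}+O\big(|y|^3r^{-3/2}\big).$$
Thus $\chi(\theta)^{r+1}-e^{-\sigma^2y^2/2}$ tends to $0$ uniformly for $y$ in
any fixed bounded interval. On the whole range we have
$|\chi(\theta)|^{r+1}\leq e^{-cy^2}$ by (\ref{E:chi}). Hence this part of $I$
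equals $(\kappa/\sqrt r)\,(\sqrt{2\pi}/\sigma+o(1))$.

\medskip\noindent
b) \textit{$r^{-1/5}\leq|\theta|\leq20\kappa$.} By (\ref{E:q}) we have
$|Q(s)|\leq e^{R|s|}$, so $|\eta(\theta)|\leq e^{O(\sqrt r\log r)}$. By
(\ref{E:chi}) we have $|\chi(\theta)|^{r+1}\leq\exp(-cr^{3/5}/\log^2r)$. This
part of $I$ is therefore $o(r^{-1/2})$.

\medskip\noindent
c) \textit{$|\theta|\geq20\kappa$.} Since $\tau\geq-1$ we have
$|\omega(s)|\leq4/|s|$. Also $\omega(\tau)\geq1/(2\kappa)$. Hence
$|\chi(\theta)|\leq8\kappa/|s|$. From (\ref{E:q}) and $|s|\geq20\kappa$ we get
$$|Q(s)|\leq\sum_{j=0}^{r-1}\frac{(20\kappa R)^j}{j!}
\Big(\frac{|s|}{20\kappa}\Big)^j
\leq e^{20\kappa R}\Big(\frac{|s|}{20\kappa}\Big)^{r-1}.$$
The integrand is thus bounded by
$e^{O(\sqrt r\log r)}\,(2/5)^{r-1}\,(8\kappa/\theta)^2$, and this part of $I$
is also $o(r^{-1/2})$.\qed

\paragraph{5.4}\textit{Proof of Theorem 2.1 ii) and iii).} By the symmetry of
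$h_n$, it is enough to consider $h_{n,K-1}$ for $1\leq K\leq\frac{r+1}2$. If
$K\leq r/(2\log r)$, this number is positive for large $n$ by Corollary 4.2.
For the other values of $K$ we use Proposition 3.2, which gives
\begin{equation}\label{E:mix}
h_{n,K-1}=\sum_{\alpha\in\mathcal A}\frac{\Delta(\alpha)}{\Pi(\rho)}\,
D_K(f_\alpha).
\end{equation}
As $2n-2\leq3\sqrt r$, each $f_\alpha$ satisfies the hypotheses of 5.1. By
Proposition 5.3, all the terms of (\ref{E:mix}) are positive once $n$ exceeds an
absolute constant. This proves ii).

Suppose now that $0\leq\frac{r+1}2-K\leq M\sqrt r$. For $f=f_\alpha$ put
$\xi=K+\bar\gamma-\frac{r+1}2$, so that $|\xi|\leq(M+3)\sqrt r$. Near $0$ we have
$$\log\omega(\tau)=-\frac\tau2+\frac{\tau^2}{24}+O(\tau^4),\qquad
\mu(\tau)=\frac12-\frac\tau{12}+O(\tau^3).$$
It follows that $\tau=-12\xi/(r+1)+O_M(r^{-3/2})$, that $\kappa=1$, and that
$\sigma^2=\frac1{12}+o(1)$. Proposition 5.3 becomes
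\begin{equation}\label{E:gauss}
D_K(f_\alpha)=(1+o(1))\,r!\,\sqrt{\frac6{\pi r}}\;e^{-6\xi^2/r}.
\end{equation}
By 3.3, the numbers $r!\,\Delta(\alpha)/(\Pi(\rho)h_n(1))$ form a probability
distribution on $\mathcal A$. By (\ref{E:binom}), the law of $d(\alpha)$ under
this distribution is binomial, with parameters $\binom n2$ and $\frac12$. Hence
$$\bar\gamma=\frac{n+1}r\sum_i\alpha_i
=\frac2n\Big(\binom n2-2d(\alpha)\Big)$$
has mean $0$ and variance less than $2$. So $\bar\gamma/\sqrt r$ is bounded and
tends to $0$ in probability. Substituting (\ref{E:gauss}) in (\ref{E:mix}) gives
iii).\qed

\section{Appendix}

\paragraph{}It remains to establish Lemma 5.1. We put $L=5\log r$ and assume
that $|s|\leq L$.

\paragraph{A.1} We first center the roots. Let $\gamma_i'=\gamma_i-\bar\gamma$,
so that
$$|\gamma'_i|\leq2R,\qquad\sum_i\gamma'_i=0,\qquad
\sum_i(\gamma'_i)^2=2vr^2.$$
Let $Q_0$ be the polynomial attached to $\prod_i(x+\gamma'_i)$ by the formula of
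5.1. Since $f(x)=e^{\bar\gamma\,d/dx}Q_0(d/dx)\,x^r$, the polynomial $Q$ is the
Taylor polynomial of order $r$ of $e^{\bar\gamma s}Q_0(s)$. The coefficient of
$s^j$ in this function is at most $(3R)^j/j!$ in absolute value. For large $r$
we therefore have
$$\big|Q(s)-e^{\bar\gamma s}Q_0(s)\big|\leq\sum_{j>r}\frac{(3RL)^j}{j!}
\leq e^{-r}.$$
As $|e^{\bar\gamma s-vs^2}|\geq e^{-RL-5L^2}$, it suffices to prove that
$Q_0(s)=(1+o(1))e^{-vs^2}$.

\paragraph{A.2} Let $G$ be a random variable with density $x^re^{-x}/r!$ on
$(0,\infty)$. We have $\E\,G^{-j}=(r-j)!/r!$ for $0\leq j\leq r$, whence
$$Q_0(s)=\E\prod_{i=1}^r\Big(1+\frac{\gamma_i's}G\Big).$$
We use the Chernoff bound $\mathbb P(|G-r|>t)\leq2e^{-ct^2/r}$, valid for
$2\leq t\leq r$.

If $G\geq r/2$ then $|\gamma'_is/G|\leq4RL/r=o(1)$. Expanding the logarithm, we
find
$$\prod_i\Big(1+\frac{\gamma_i's}G\Big)
=\exp\Big(-vs^2\frac{r^2}{G^2}+O\big(L^3r^{-1/2}\big)\Big).$$
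On the event $|G-r|\leq r^{2/3}$, whose probability tends to $1$, this equals
$(1+o(1))e^{-vs^2}$ uniformly. The rest of the event $G\geq r/2$ contributes at
most $\exp(O(L^2)-cr^{1/3})$ to the expectation. Finally, the contribution of
the event $G<r/2$ is bounded in absolute value by
$$\int_0^{r/2}\frac{(x+2RL)^re^{-x}}{r!}\,dx
\leq e^{2RL}\;\mathbb P\Big(G\leq\frac r2+2RL\Big)\leq e^{-cr}$$
for large $r$. Both error terms are $o(e^{-5L^2})$, while
$|e^{-vs^2}|\geq e^{-5L^2}$. Lemma 5.1 follows.\qed

\end{document}
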